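# A short proof of Hölder solvability for the nonstationary Stokes system in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Kang proved that the Stokes system in a bounded $C^2$ domain is solvable in $C^{\alpha,\alpha/2}$ when the normal component of the boundary data satisfies a mixed Dini–Hölder condition. We give a short proof by scaling. It uses textbook facts about elliptic equations and the heat equation, and no kernel or regularity theorem for the nonstationary Stokes system. The proof also removes the Dini assumptions on the initial value and the force, and gives a necessary and sufficient condition on the boundary data.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^2$ boundary and outer unit normal $\nu$. Fix $0<\alpha<1$ and $0<T<\infty$. Put $Q=\overline\Omega\times[0,T]$ and $\Sigma=\partial\Omega\times[0,T]$. We consider

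$$
\begin{gathered}
\partial_tu-\Delta u+\nabla\pi=f+\operatorname{div}F,\qquad \operatorname{div}u=0\quad\text{in }\Omega\times(0,T),\\
u(0)=u_0,\qquad u|_\Sigma=\phi,
\end{gathered}\tag{1}
$$

under the compatibility conditions

$$
\operatorname{div}u_0=0,\qquad u_0|_{\partial\Omega}=\phi(0),\qquad \int_{\partial\Omega}\phi(t)\cdot\nu=0\quad(0\le t\le T).\tag{2}
$$

A continuous field $u$ is a *solution with force $H$* in an open cylinder if $\operatorname{div}u=0$ and the distribution $\partial_tu-\Delta u-H$ annihilates all smooth, compactly supported, divergence-free fields. The solution is *homogeneous* if $H=0$. Initial and boundary values are taken pointwise.

For $E\subset\mathbb R^n\times\mathbb R$ set

$$
[u]_E=\sup_{(x,t)\ne(y,s)\in E}\frac{|u(x,t)-u(y,s)|}{(|x-y|+|t-s|^{1/2})^\alpha},\qquad \|u\|_E=\sup_E|u|+[u]_E .
$$

The latter is the norm of $C^{\alpha,\alpha/2}(E)$. We omit $E$ when it is the whole domain of $u$. Let $\eta:(0,\infty)\to(0,\infty)$ be increasing with $\int_0^1\eta(r)\,dr/r<\infty$. For a function $\psi$ on $\Sigma$ set

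$$
[\psi]_\eta=\sup_{x\ne y,\ s\ne t}\frac{|\psi(x,t)-\psi(x,s)-\psi(y,t)+\psi(y,s)|}{\eta(|x-y|)\,|t-s|^{\alpha/2}} .
$$

**Theorem 1.** *Let $u_0\in C^\alpha(\overline\Omega)$ and $\phi\in C^{\alpha,\alpha/2}(\Sigma)$ satisfy (2), and let $f,F\in L^\infty(Q)$. If $[\phi\cdot\nu]_\eta<\infty$, then (1) has exactly one solution $u\in C^{\alpha,\alpha/2}(Q)$, and*

$$
\|u\|_Q\le C\Big(\|u_0\|_{C^\alpha}+\|\phi\|_\Sigma+[\phi\cdot\nu]_\eta+T^{\frac{1-\alpha}2}\big(\|f\|_\infty+\|F\|_\infty\big)\Big),\tag{3}
$$

*where $C=C(\Omega,\alpha,\eta)$. If moreover $F\in L^\infty(0,T;C^\alpha(\overline\Omega))$, then $\nabla u\in L^\infty_{\rm loc}(\Omega\times(0,T))$.*

This contains the main theorem of Chang and Kang [CK, Theorem 1]. Their weak solutions are the solutions above with $\nabla u\in L^\infty_{\rm loc}$. Their estimate uses stronger norms: $u_0$ has modulus of continuity $r^\alpha\eta(r)$, $f$ has spatial modulus $\eta(r)$, and $F\in C^{\alpha,\alpha/2}(Q)$. Their factors in front of $f$ and $F$ are $\max(T,T^{(1-\alpha)/2})$ and $\max(T^{1/2},T^{(1-\alpha)/2})$.

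### Earlier work

The proof in [CK] is the only one I know. It first removes $u_0$, $f$ and $F$ by whole-space potentials, whose mixed space-time differences must be estimated. It then represents the solution by Solonnikov's hydrodynamic potentials [So] and invokes pointwise bounds for their kernels. A coupled system of boundary integral equations is solved by iteration for short times and continued in time. Finally, the potentials are estimated inside the domain. An example in [CK] shows that $\phi\in C^{\alpha,\alpha/2}$ alone is insufficient.

Chang and Jin [CJ] treated the half-space. Maximum modulus estimates are due to Solonnikov for tangential data, and to Chang and Choe [CC] for Dini normal data. For zero boundary data, the $L^\infty$ theory of the Stokes semigroup is due to Abe and Giga [AG], with further proofs and extensions in [AGH, GS, BG]. None of these results is used here.

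### What is new

The main contribution is the proof. We subtract a harmonic gradient to make the boundary data tangential, and then use one blow-up argument, following Simon's method for Schauder estimates [Si].

The obstacle is that the limit could be a flow driven by a pressure $c(t)\cdot x$. Jia, Seregin and Šverák [JSS] identified such flows as the obstruction to Liouville theorems for the Stokes system. Abe and Giga exclude them from their blow-up by a pressure estimate obtained from the Neumann problem.

We also use the Neumann problem, but never estimate the pressure. A single test field shows that averages of $u$ at scale $R$ change by at most $C|t-s|^{(1+\alpha)/2}/R$ between times $s$ and $t$ (Lemma 4). This bound survives the blow-up. With it, Ukai's factorization [Uk] reduces the required Liouville theorem to the one for the heat equation.

Besides the weaker hypotheses and the $T$-independent, though non-explicit, constant in Theorem 1, the proof gives an exact criterion. For $\psi\in C^\alpha(\partial\Omega)$ of mean zero, write $\mathcal N\psi=\nabla h$, where $\Delta h=0$ in $\Omega$ and $\partial_\nu h=\psi$.

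**Theorem 2.** *Let $u_0,\phi,f,F$ be as in the first sentence of Theorem 1. Then (1) has a solution in $C^{\alpha,\alpha/2}(Q)$ if and only if $\mathcal N(\phi\cdot\nu)\in C^{\alpha,\alpha/2}(Q)$.*

## 2. Elliptic preliminaries

Write $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $C^\infty_{c,\sigma}(\Omega)$ denote the divergence-free test fields. Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_R=R^{-n}\rho(\cdot/R)$. Convolution with $\rho_R$ is in $x$. We freely extend Hölder functions to the whole space, with comparable norm or seminorm.

Apart from standard interior estimates, we quote three classical, time-independent facts. In them, $1<p<\infty$.

**(E1) The stationary Stokes problem** [Ga, Theorem IV.6.1 and §III.4]. Let $H\in L^p(\Omega)$, and let $g\in C^1(\partial\Omega)$ satisfy $\int_{\partial\Omega}g\cdot\nu=0$. There is exactly one divergence-free $v\in W^{1,p}(\Omega)$ with trace $g$ such that $\int\nabla v:\nabla\Phi=\int H\cdot\Phi$ for all $\Phi\in C^\infty_{c,\sigma}(\Omega)$. It satisfies $\|v\|_{W^{1,p}}\le C_p(\|H\|_p+\|g\|_{C^1})$. Also, $C^\infty_{c,\sigma}(\Omega)$ is dense in $\mathcal V=\{v\in H_0^1(\Omega):\operatorname{div}v=0\}$.

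**(E2) The Neumann problem in $L^p$** [Ga, §III.1], [Gr, §§2.3–2.4]. For a field $\varphi\in C_c^\infty(\Omega)$, the mean-zero solution of $\Delta q=\operatorname{div}\varphi$, $\partial_\nu q=0$ lies in every $W^{2,p}(\Omega)$, and $\|q\|_{W^{1,p}}\le C_p\|\varphi\|_p$. Every $w\in W^{2,p}(\Omega)$ satisfies

$$
\|w\|_{W^{2,p}}\le C_p\big(\|\Delta w\|_p+\|\partial_\nu w\|_{W^{1-1/p,p}(\partial\Omega)}+\|w\|_{W^{1,p}}\big).
$$

**(E3) The harmonic single layer** [Mi, Chapters II–III], [Fo, Chapter 3]. The single layer potential $S$ of $-\Delta$ is bounded from $C^\alpha(\partial\Omega)$ to $C^{1,\alpha}(\overline\Omega)$. One has $\partial_\nu S\sigma=\frac12\sigma+W\sigma$, where $W:C(\partial\Omega)\to C^\alpha(\partial\Omega)$ is bounded. The operator $\frac12+W$ maps $C(\partial\Omega)$ onto its subspace of mean-zero functions.

Fact (E1) is needed only for uniqueness and to construct approximate solutions. Fact (E3) is needed only for the following standard lemma.

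**Lemma 3.** *Let $\psi\in C^\alpha(\partial\Omega)$ have mean zero. Then $\|\mathcal N\psi\|_{C^\alpha(\overline\Omega)}\le C\|\psi\|_{C^\alpha}$. If $|\psi(x)-\psi(y)|\le L\eta(|x-y|)$ on $\partial\Omega$, then $\|\mathcal N\psi\|_\infty\le C(\|\psi\|_\infty+L)$.*

*Proof.* By (E3) and the open mapping theorem, $\psi=\frac12\sigma+W\sigma$ with $\|\sigma\|_\infty\le C\|\psi\|_\infty$. Hence $\sigma\in C^\alpha$ and

$$\mathcal N\psi=2\nabla S\psi-2\nabla SW\sigma .$$

The last term has $C^\alpha$ norm at most $C\|\psi\|_\infty$, and the first bound follows.

For the second, let $x^*\in\partial\Omega$ be nearest to $x\in\Omega$. Since $|y-x^*|\le2|y-x|$ for $y\in\partial\Omega$,

$$
|\nabla S\psi(x)|\le|\psi(x^*)|\,|\nabla S1(x)|+CL\int_{\partial\Omega}\frac{\eta(|y-x^*|)}{|y-x^*|^{n-1}}\,dS_y\le C(\|\psi\|_\infty+L).\qquad\square
$$

## 3. Averages vary slowly in time

We work with forces $\Delta a+\operatorname{div}G$, where $a$ and $G$ are bounded and measurable. The term $\Delta a$ will carry the initial value. Put

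$$
K(a,G)=\sup_t\,[a(t)]_{C^\alpha(\Omega)}+\|G\|_{L_t^{2/(1-\alpha)}L_x^\infty}.
$$

By Hölder's inequality, $\int_s^t\|G(\tau)\|_\infty\,d\tau\le K(a,G)\,(t-s)^{(1+\alpha)/2}$.

**Lemma 4.** *Let $I$ be an interval and let $u\in C^{\alpha,\alpha/2}(\overline\Omega\times I)$ be a solution with force $\Delta a+\operatorname{div}G$. Put $w=u-\mathcal N(u\cdot\nu)$, so that $w=u$ for tangential boundary values. If $\overline B_R(x_0)\subset\Omega$ and $s,t\in I$, then*

$$
\big|\rho_R*(w(t)-w(s))(x_0)\big|\le C\big([u]+K(a,G)\big)\frac{|t-s|^{(1+\alpha)/2}}R,\qquad C=C(\Omega,\alpha).\tag{4}
$$

*Proof.* Fix a unit vector $e$ and let $\varphi=\rho_R(\cdot-x_0)e$. Take $q$ from (E2) and put $\Phi=\varphi-\nabla q$. Both $\Phi$ and $w(t)$ are divergence free with zero normal component, so both are orthogonal to gradients. Hence

$$
e\cdot(\rho_R*w(t))(x_0)=\int_\Omega w(t)\cdot\Phi=\int_\Omega u(t)\cdot\Phi .\tag{5}
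$$

*Step 1: $\|\Phi\|_{W^{1,1}(\Omega)}\le C/R$.* Let $p$ be the conjugate exponent of $2n$. Then

$$\|\varphi\|_p+R\|\nabla\varphi\|_p+\|q\|_{W^{1,p}}\le CR^{-1/2}.$$

Let $\ell$ be the constant $R$ or a coordinate of $x-x_0$. Then $|\ell|\le R$ on the support of $\varphi$, and

$$
\Delta(\ell q)=\ell\operatorname{div}\varphi+2\nabla\ell\cdot\nabla q,\qquad \partial_\nu(\ell q)=q\,\nabla\ell\cdot\nu .
$$

Since $\nu\in C^1$, (E2) and the trace theorem give $\|\ell q\|_{W^{2,p}}\le CR^{-1/2}$, and thus $\|\ell\nabla^2q\|_p\le CR^{-1/2}$. Therefore

$$
\|\nabla^2q\|_1\le\big\|(R+|x-x_0|)\nabla^2q\big\|_p\,\big\|(R+|x-x_0|)^{-1}\big\|_{2n}\le CR^{-1/2}R^{-1/2}.
$$

Also $\|\varphi\|_{W^{1,1}}+\|\nabla q\|_1\le C/R$, because $R\le\operatorname{diam}\Omega$. This proves the claim.

Extend $\Phi$ by zero. It is then divergence free in $\mathbb R^n$, and the trace theorem gives $\|\Phi\|_{BV(\mathbb R^n)}\le C/R$.

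*Step 2: pushing $\Phi$ inside.* Fix a field $\xi\in C_c^\infty(\mathbb R^n)$ with $\xi\cdot\nu\le-3$ on $\partial\Omega$. For $0<\varepsilon\le\varepsilon_0(\Omega)$, the map $X=\mathrm{id}+\varepsilon\xi$ is a diffeomorphism of $\mathbb R^n$ that sends $\overline\Omega$ into $\{x\in\Omega:d(x)\ge2\varepsilon\}$. Define $\Psi$ and $\Phi_\varepsilon$ by

$$
\Psi\circ X=(\det DX)^{-1}DX\,\Phi,\qquad \Phi_\varepsilon=\rho_\varepsilon*\Psi .
$$

For smooth $\psi$ we have $\int\Psi\cdot\nabla\psi=\int\Phi\cdot\nabla(\psi\circ X)=0$. Hence $\Phi_\varepsilon\in C^\infty_{c,\sigma}(\Omega)$.

The matrix $(\det DX)^{-1}DX$ differs from the identity by $O(\varepsilon)$ in $C^1$. Moreover, $\|\Phi\circ X-\Phi\|_1\le C\varepsilon\|\Phi\|_{BV}$: for smooth fields integrate along $x+\theta\varepsilon\xi(x)$, $0\le\theta\le1$, and in general mollify. Consequently

$$
\|\Psi\|_{BV}\le C/R,\qquad \|\Phi_\varepsilon-\Phi\|_1\le\|\Phi_\varepsilon-\Psi\|_1+\|\Psi-\Phi\|_1\le C\varepsilon/R .\tag{6}
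$$

*Step 3: testing the equation.* Let $s<t$, $\varepsilon=(t-s)^{1/2}$ and $K=K(a,G)$. If $\varepsilon>\varepsilon_0$, then (4) follows from (5) and $\|\Phi\|_1\le C/R$.

Otherwise, test with $\Phi_\varepsilon$ and move the mollifier onto the other factor:

$$
\int_\Omega(u(t)-u(s))\cdot\Phi_\varepsilon=-\int_s^t\big\langle\nabla\Psi,\ \nabla\rho_\varepsilon*(u+a)+\rho_\varepsilon*G\big\rangle\,d\tau .
$$

On the support of the measure $\nabla\Psi$ we have $|\nabla\rho_\varepsilon*(u+a)|\le C([u]+K)\varepsilon^{\alpha-1}$. By (6), the right side is therefore at most $C([u]+K)\varepsilon^{1+\alpha}/R$ in absolute value. Again by (6),

$$
\Big|\int_\Omega(u(t)-u(s))\cdot(\Phi-\Phi_\varepsilon)\Big|\le C[u]\,\varepsilon^{1+\alpha}/R .
$$

Add these two bounds and use (5). $\square$

## 4. Liouville theorems

A *caloric* function is a solution of the heat equation.

**Lemma 5.** *Let $D\subset\mathbb R^n$ be open, and let $u$ be a homogeneous solution in $D\times(-\infty,t_1)$, $t_1\le\infty$, with $[u]<\infty$. Then $\Delta u$ is caloric, and*

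$$
r|\Delta u(x,t)|+|\nabla u(x,t)|\le C[u]\,r^{\alpha-1}\qquad\text{whenever }B_r(x)\subset D .
$$

*Proof.* Testing with the fields $e_i\partial_j\psi-e_j\partial_i\psi$ shows that the vorticity $\omega_{ij}=\partial_ju_i-\partial_iu_j$ is caloric. Hence so is $\Delta u_i=\sum_j\partial_j\omega_{ij}$.

Let $\Gamma$ be the heat kernel, and let $\chi\in C_c^\infty(B_1\times(-1,1))$ equal $1$ near the origin. Then $(\partial_t-\Delta)(\chi\Gamma)=\delta_0-k$, where $k$ is smooth and supported in $B_1\times[0,1)$. So caloric functions are reproduced by space-time convolution with $k_r=r^{-n-2}k(x/r,t/r^2)$. In particular,

$$\Delta u(x,t)=\big((\Delta k_r)*(u-u(x,t))\big)(x,t),$$

which gives the bound for $\Delta u$. The bound for $\nabla u$ follows from the interior gradient estimate for Poisson's equation in $B_{r/2}(x)$. $\square$

**Lemma 6.** *Let $u$ be a homogeneous solution in $\Omega\times(-\infty,t_1)$, with $[u]<\infty$ and zero boundary values. Then $u=0$.*

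*Proof.* The field $u$ is bounded. After mollifying in time and slightly decreasing $t_1$, we may assume that it is smooth in $t$ with values in $C(\overline\Omega)$.

By Lemma 5, $|\nabla u|\le Cd^{\alpha-1}$, so $u(t)\in W_0^{1,p}(\Omega)$ for some $p\in(1,2)$. It solves the stationary problem with the bounded force $-\partial_tu(t)$. Existence in (E1) with exponent $2$, and uniqueness with exponent $p$, give $u(t)\in\mathcal V$. We may therefore test with $u(t)$:

$$
\tfrac12\tfrac d{dt}\|u\|_2^2=-\|\nabla u\|_2^2\le-c\|u\|_2^2 .
$$

Thus $\|u(t)\|_2\le e^{-c(t-s)}\|u(s)\|_2$ for $s<t$. Let $s\to-\infty$. $\square$

**Lemma 7.** *Let $D$ be $\mathbb R^n$ or a half-space. Let $U$ be a homogeneous solution in $D\times\mathbb R$, with $[U]<\infty$ and $U=0$ on $\partial D\times\mathbb R$. Suppose that*

$$
|\rho_R*(U(t)-U(s))(x)|\le C|t-s|^{(1+\alpha)/2}/R\qquad\text{whenever }\overline B_R(x)\subset D .\tag{7}
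$$

*Then $U$ is constant.*

*Proof.* If $D=\mathbb R^n$, let $r\to\infty$ in Lemma 5 to get $\nabla U=0$, and then let $R\to\infty$ in (7).

Now let $D=\{x_n>0\}$ and write $x=(x',x_n)$. We use the following fact three times.

> **(H)** A caloric function on $D\times\mathbb R$ that is bounded in absolute value by $Cx_n^\alpha$ vanishes.

Indeed, its odd extension is caloric on $\mathbb R^{n+1}$, and the interior gradient estimate on large cylinders shows that it is independent of $x$.

Let $v$ be the convolution of $U$ in $(x',t)$ with an arbitrary $\zeta\in C_c^\infty(\mathbb R^{n-1}\times\mathbb R)$. It suffices to prove $v=0$.

The field $v$ and all its $(x',t)$-derivatives are $O(x_n^\alpha)$, and Lemma 5 applies to each of them. By interior estimates for the caloric function $\Delta v$, and the identity $\partial_n^2v=\Delta v-\Delta'v$, all derivatives of $v$ are bounded on each slab $\delta\le x_n\le1/\delta$.

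The field $P=(\partial_t-\Delta)v$ has zero divergence and curl, so it is harmonic in $x$. Hence $P(x,t)=(\rho_R*P)(x,t)$ with $R=x_n/2$. Since $\partial_t\zeta$ has zero integral in $t$, (7) gives $(\rho_R*\partial_tv)(x,t)=O(1/R)$. Together with Lemma 5, this yields

$$
|P|\le C(x_n^{-1}+x_n^{\alpha-2}).\tag{8}
$$

Let $\Lambda=(-\Delta')^{1/2}$, acting on functions of $x'$ that are bounded with all their derivatives:

$$
\Lambda b(x')=c_n\int_{\mathbb R^{n-1}}\frac{2b(x')-b(x'+y)-b(x'-y)}{|y|^n}\,dy .
$$

It commutes with derivatives, and satisfies $\Lambda^2=-\Delta'$ and $\|\Lambda b\|_\infty\le C\|b\|_{C^2}$. Poisson integrals are annihilated by $\partial_n+\Lambda$.

By (8), $P$ is bounded on each half-space $\{x_n\ge\delta\}$, and so is a Poisson integral there. Thus $(\partial_n+\Lambda)P=0$. It follows that

$$
Z=(\partial_n+\Lambda)v_n=-\operatorname{div}'v'+\Lambda v_n
$$

is caloric. The second expression shows that $Z=O(x_n^\alpha)$, so $Z=0$ by (H).

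Next, $\Delta v_n=(\partial_n-\Lambda)Z=0$. Applying (H) to $v_n(\cdot,t)$ for each fixed $t$ gives $v_n=0$. Hence $P_n=0$ and $\partial_nP=\nabla P_n=0$. Now (8) forces $P=0$. So $v$ is caloric, and $v=0$ by (H). $\square$

## 5. The a priori estimate

**Proposition 8.** *Let $u\in C^{\alpha,\alpha/2}(\overline\Omega\times\mathbb R)$ be a solution with force $\Delta a+\operatorname{div}G$, whose boundary value $g$ satisfies $g\cdot\nu=0$. Then*

$$
\|u\|\le C(\Omega,\alpha)\big(\|g\|+K(a,G)\big).
$$

*Proof.* Since $\sup|u|\le\sup|g|+(\operatorname{diam}\Omega)^\alpha[u]$, it suffices to bound $[u]$. If the bound fails, there are such solutions with

$$[u_k]=1,\qquad\|g_k\|+K(a_k,G_k)\to0 .$$

Choose points $(x_k,t_k)$ and $(y_k,s_k)$, with $r_k=|x_k-y_k|+|t_k-s_k|^{1/2}>0$, at which the values of $u_k$ differ by at least $r_k^\alpha/2$. The $u_k$ are uniformly bounded, so the $r_k$ are bounded. Define

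$$
U_k(x,t)=r_k^{-\alpha}\big(u_k(x_k+r_kx,\,t_k+r_k^2t)-u_k(x_k,t_k)\big),\qquad \Omega_k=(\Omega-x_k)/r_k .
$$

Then $U_k(0,0)=0$ and $[U_k]=1$. Also $|U_k|\ge\frac12$ at some point of $\overline{\Omega}_k\times\mathbb R$ with $|x|+|t|^{1/2}=1$.

Along a subsequence, the domains $\Omega_k$ and their boundaries converge locally to a domain $D$ and its boundary. If $r_k$ has a positive limit, $D$ is a translated dilate of $\Omega$. If $r_k\to0$, then $D=\mathbb R^n$ when $d(x_k)/r_k\to\infty$, and $D$ is a half-space when this ratio stays bounded.

Extend the $U_k$ to $\mathbb R^{n+1}$ with bounded seminorms. By Arzelà–Ascoli, a further subsequence converges locally uniformly to some $U$. This limit has $[U]<\infty$ and is not constant on $\overline D\times\mathbb R$. It has three further properties.

- The force of $U_k$ is obtained by rescaling $a_k$ and $G_k$ with factors $r_k^{-\alpha}$ and $r_k^{1-\alpha}$. This leaves $K$ unchanged. So the forces tend to zero as distributions, and $U$ is a homogeneous solution in $D\times\mathbb R$.
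- Since $[g_k]\to0$, the limit $U$ is constant on $\partial D\times\mathbb R$. If $\partial D\neq\emptyset$, we subtract this constant.
- Inequality (4) is invariant under the rescaling. Hence $U$ satisfies (7).

By Lemma 6 or Lemma 7, $U$ is constant on $\overline D\times\mathbb R$. This is a contradiction. $\square$

## 6. Proof of Theorem 1

**Uniqueness.** The difference of two solutions is continuous and vanishes at $t=0$. Extended by zero to $t<0$, it is therefore a homogeneous solution in $\Omega\times(-\infty,T)$. It vanishes by Lemma 6.

**Reduction to tangential data.** Let $M$ be the expression in parentheses in (3), and put $b(t)=\mathcal N(\phi(t)\cdot\nu)$. Apply the first bound of Lemma 3 to $\phi(t)\cdot\nu$, and the second to $(\phi(t)-\phi(s))\cdot\nu$. This gives $\|b\|_Q\le CM$, and is the only use of the Dini condition.

Being a harmonic gradient, $b$ is a homogeneous solution. Replacing $(u_0,\phi)$ by $(u_0-b(0),\phi-b)$ preserves (2). So we may assume that $\phi\cdot\nu=0$.

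**Extension to all times.** For a bounded field $h$ on $\Omega$, extended by zero, put

$$(Jh)_{ij}(x)=\delta_{j1}\int_{-\infty}^{x_1}h_i(y,x_2,\dots,x_n)\,dy .$$

Then $\operatorname{div}Jh=h$ and $\|Jh\|_\infty\le C\|h\|_\infty$.

Let $t^*$ be the point of $[0,T]$ nearest to $t$, and let $\kappa(t)=(1-|t-t^*|)_+$. Define

$$
g(t)=\kappa(t)\phi(t^*),\qquad a=-\mathbf 1_{\{t<0\}}\kappa u_0,\qquad G=\mathbf 1_{\{-1<t<0\}}Ju_0+\mathbf 1_{\{0<t<T\}}(F+Jf).
$$

These have compact support in time, and $\|g\|+K(a,G)\le CM$. The force $H=\Delta a+\operatorname{div}G$ equals $f+\operatorname{div}F$ for $0<t<T$. For $t<0$, the field $\kappa u_0$ is a solution with force $H$ and boundary value $g$.

**Approximate solutions.** Extend $g,a,G$ to all $x\in\mathbb R^n$ with comparable norms, and mollify in $(x,t)$. On $\partial\Omega$, replace the mollified $g$ by its tangential part. Since $\nu\in C^1$, we obtain

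$$
g_j\in C_c^\infty(\mathbb R;C^1(\partial\Omega)),\qquad H_j=\Delta a_j+\operatorname{div}G_j\in C_c^\infty(\mathbb R;L^\infty(\Omega)),
$$

with $g_j\cdot\nu=0$ and $\|g_j\|+K(a_j,G_j)\le CM$. Moreover, $g_j\to g$ uniformly and $H_j\to H$ as distributions.

Fix $j$. Let $z(t)$ be the stationary solution from (E1) with zero force and boundary value $g_j(t)$. Then $z\in C_c^\infty(\mathbb R;W^{1,p})$ for every $1<p<\infty$.

Let $\Pi$ be the orthogonal projection onto the $L^2$ closure of $\mathcal V$. Let $A$ be the positive definite self-adjoint operator on that closure defined by the form $\int\nabla v:\nabla w$ on $\mathcal V$. Put

$$
v(t)=\int_0^\infty e^{-\tau A}\,\Pi(H_j-\partial_tz)(t-\tau)\,d\tau .
$$

All time derivatives of $v$ are bounded in $L^2$. Integration by parts in $\tau$ gives $Av=\Pi(H_j-\partial_tz-\partial_tv)$, and likewise for the time derivatives. Thus $\partial_t^mv(t)\in\mathcal V$ is the stationary solution with force $\partial_t^m(H_j-\partial_tz-\partial_tv)(t)$.

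By (E1), if all time derivatives of $v$ are bounded in $L^p$ for some $p\ge2$, then they are all bounded in $W^{1,p}$. After finitely many applications of Sobolev's embedding, $v$ and $\partial_tv$ are bounded in $C^\alpha(\overline\Omega)$. Hence $u_j=z+v$ belongs to $C^{\alpha,\alpha/2}(\overline\Omega\times\mathbb R)$. It is a solution with force $H_j$ and boundary value $g_j$.

**Passage to the limit.** Proposition 8 gives $\|u_j\|\le CM$. A subsequence converges locally uniformly on $\overline\Omega\times\mathbb R$ to a solution $u$ with force $H$, boundary value $g$, and $\|u\|\le CM$.

By Lemma 6, $u=\kappa u_0$ for $t<0$, so $u(0)=u_0$. The restriction of $u$ to $Q$ therefore solves (1) and satisfies (3).

**The interior gradient.** Suppose that $F\in L^\infty(0,T;C^\alpha)$. Fix a ball $B\Subset\Omega$, a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $B$, and $0<\gamma<\alpha$. Using the heat semigroup of $\mathbb R^n$, put

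$$
V(t)=\int_0^te^{\tau\Delta}\big(\chi f+\operatorname{div}(\chi F)\big)(t-\tau)\,d\tau .
$$

The gradient of the integrand has $C^\gamma$ norm $O(\tau^{-(1+\gamma)/2}+\tau^{-1+(\alpha-\gamma)/2})$, which is integrable on $(0,T)$. So $\nabla V\in L^\infty(0,T;C^\gamma)$.

The vorticity of $u-V$ is caloric in $B\times(0,T)$, and hence smooth. Thus the vorticity $\omega$ of $u$ is locally in $L_t^\infty C_x^\gamma$. The interior Schauder estimate for $\Delta u_i=\sum_j\partial_j\omega_{ij}$ gives $\nabla u\in L^\infty_{\rm loc}$. This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 2

Put $b=\mathcal N(\phi\cdot\nu)$. If $\|b\|_Q<\infty$, Section 6 applies with $\|b\|_Q$ in place of $[\phi\cdot\nu]_\eta$.

Conversely, let $u\in C^{\alpha,\alpha/2}(Q)$ solve (1), and put $w=u-b$. By Lemma 3, $w(t)$ is bounded in $C^\alpha(\overline\Omega)$, uniformly in $t$. Let $x\in\overline\Omega$ and $0<\varepsilon=|t-s|^{1/2}\le\varepsilon_0$. Apply Lemma 4 with $a=0$, $G=F+Jf$, $R=\varepsilon$ and $x_0=x+\varepsilon\xi(x)$, where $\xi$ is the field from its proof. This gives

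$$
|w(x,t)-w(x,s)|\le C\varepsilon^\alpha+|\rho_\varepsilon*(w(t)-w(s))(x_0)|\le C\varepsilon^\alpha .
$$

For $\varepsilon>\varepsilon_0$ the same bound holds because $w$ is bounded. Hence $w$, and therefore $b$, belongs to $C^{\alpha,\alpha/2}(Q)$. $\square$
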